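# ON THE CHARACTERIZATION OF FUNCTION MODULES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a left Banach module over a unital Banach algebra $A$. Blecher and Le Merdy proved that the action of $A$ can be realized as a pointwise multiplication of continuous functions exactly when it is contractive for one of the tensor norms $g_q$, $1<q\leq\infty$. We give a short proof of their theorem, for all these $q$, which involves neither summing operators nor measures. It consists in maximizing a sum of two terms over the unit ball of $X^*$ and cancelling one of them.

## 1 - Introduction.

Let $K$ be a compact Hausdorff space, let $A$ be a unital Banach algebra, and let $\theta\colon A\to C(K)$ be a contractive unital homomorphism. Any closed subspace of $C(K)$ which is invariant under multiplication by $\theta(A)$ is a Banach $A$-module, and the modules obtained in this way are called function modules. In [BL1, Theorem 2.2], Blecher and Le Merdy showed that an abstract module $X$ is of this kind as soon as the action $A\otimes X\to X$ is contractive for the norm $g_q$, for some $1<q\leq\infty$. They also showed that the representation can always be carried out on the extreme points of the dual unit ball of $X$. The case $X=A$ gives Tonge's characterization of function algebras [T, Theorem 3].

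The proof in [BL1] adapts that of Tonge, which goes back to an idea of Drury. To each extreme point it attaches a $p$-summing operator $X\to A^*$. Pietsch's theorem then provides a probability measure, and $L_p$-$L_q$ duality provides a family of densities. An extremality argument, for which the reader is sent to [T], yields an almost everywhere identity, and a computation with integrals concludes. We know of no other earlier proof covering the whole range of $q$.

Two particular exponents are related to other theories. The case $q=\infty$ can be deduced from the theorem that $M$-bounded operators are multipliers [B, Theorem 3.3]. The case $q=2$ concerns operator module actions on minimal operator spaces, and so falls within the theory of operator space multipliers ([Bl1], [BEZ]), which is built on the injective envelope. The hypothesis is weakest, however, when $q$ is close to $1$.

In Section 2 we treat all exponents by one elementary argument. Let $p$ be conjugate to $q$, and let $\Vert a\Vert\leq 1$. Applying the hypothesis to tensors with two terms, we see that a functional $\psi$ which maximizes $|\psi(x)|^p+|\psi(y)|^p$ over the dual unit ball must satisfy $|\psi(a\cdot y)|\leq|\psi(y)|$. Taking $x$ large, we find that the functionals with the latter property form a norming set. This set is closed and circled, so it contains every extreme point, and the theorem follows. The last step is Milman's converse to the Krein-Milman theorem, whose short proof is included. Thus the main implication uses only the Hahn-Banach and Banach-Alaoglu theorems.

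The idea of testing a map on pairs, with one entry left unchanged, is borrowed from the matricial criterion for multipliers of Blecher, Effros and Zarikian [BEZ, Theorem 1.1], who credit work of W. Werner as their inspiration. For $C^*$-modules and $p=2$, the equivalence of such a test with a pointwise inequality is recorded in [Bl2, Theorem 2.1]. The passage from a pointwise inequality to a multiplier, which ends our proof, is classical (see [Bl1, Theorem 2.1]). Our contribution is the maximization argument which links these two steps, for any Banach space and any $p$.

No result from the papers just mentioned is used in the proof. Background on tensor norms may be found in [DF], and on function and operator modules in [BL2]. The result on dual bimodules in [BL1, Section 3] is independent of the theorem considered here, and we do not discuss it.

## 2 - An elementary proof of the characterization.

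Banach spaces are complex and nonzero. Throughout, $A$ is a Banach algebra with a unit $1$ of norm one, and $X$ is a left Banach $A$-module, so that $1\cdot x=x$ and $\Vert a\cdot x\Vert\leq\Vert a\Vert\Vert x\Vert$. The action is regarded as a linear map $m\colon A\otimes X\to X$. We write $\mathcal B$ for the closed unit ball of $X^*$, which is compact in the $w^*$-topology.

Let $1<q\leq\infty$ and $1\leq p<\infty$ satisfy $1/p+1/q=1$. For $x_1,\ldots,x_n\in X$, put
$$
w_p(x_1,\ldots,x_n)=\max_{\psi\in\mathcal B}\Bigl(\sum_k|\psi(x_k)|^p\Bigr)^{1/p}.
$$
The maximum is attained, by compactness. The norm $g_q$ of [DF, Section 12.7] and the injective norm of a tensor $z=\sum_k a_k\otimes x_k$ in $A\otimes X$ are defined by
$$
g_q(z)=\inf\,\bigl\Vert(\Vert a_k\Vert)_k\bigr\Vert_{\ell_q}\,w_p(x_1,\ldots,x_n),
\qquad
\Vert z\Vert_\vee=\sup\Bigl|\sum_k\xi(a_k)\psi(x_k)\Bigr|.
\tag{2.1}
$$
The infimum runs over all finite representations of $z$, and the supremum over all $\psi\in\mathcal B$ and all $\xi$ in the unit ball of $A^*$.

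**Definition 2.1** ([BL1]). The module $X$ is a *$g_q$-module* if $\Vert m(z)\Vert\leq g_q(z)$ for all $z\in A\otimes X$. It is an *injective module* if $\Vert m(z)\Vert\leq\Vert z\Vert_\vee$ for all such $z$. It is a *function module* if, for some compact Hausdorff space $K$, one can find a contractive unital homomorphism $\theta\colon A\to C(K)$ and a linear isometry $i\colon X\to C(K)$ satisfying $i(a\cdot x)=\theta(a)i(x)$ identically.

Let $E_X$ be the set of extreme points of $\mathcal B$, with the $w^*$-topology. It does not contain $0$. Evaluation defines a linear map $j_X$ from $X$ into the algebra $C_b(E_X)$ of bounded continuous functions on $E_X$, namely $j_X(x)[\phi]=\phi(x)$. This map is isometric by the Krein-Milman theorem.

We shall need Milman's converse to that theorem [R, Theorem 3.25], in the following form.

> **(M)** *Let $C$ be a nonempty closed subset of $\mathcal B$ which is circled (stable under scalars of modulus one) and norming ($\Vert x\Vert=\sup_{\psi\in C}|\psi(x)|$ for all $x\in X$). Then $E_X\subset C$.*

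Here is the standard argument. Let $\phi\in\mathcal B\setminus C$. Each point of $C$ has a closed convex neighbourhood in $\mathcal B$ which misses $\phi$, and finitely many of these cover $C$. The convex hull $V$ of the union of these finitely many compact convex sets is compact. If $\phi$ were outside $V$, separation would give $x\in X$ with $\operatorname{Re}\phi(x)>\sup_{\psi\in C}\operatorname{Re}\psi(x)=\Vert x\Vert$, which is absurd. So $\phi$ is a convex combination of points of $\mathcal B$ different from $\phi$, and hence is not extreme.

The equivalence of (i)-(iv) below is the theorem of Blecher and Le Merdy. Condition (v) is the intermediate step in our proof.

**Theorem 2.2.** *For a left Banach module $X$ over a unital Banach algebra $A$, the following conditions are equivalent.*

(i) *$X$ is a function module.*

(ii) *$X$ is an injective module.*

(iii) *$X$ is a $g_q$-module for some $1<q\leq\infty$.*

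(iv) *Some contractive unital homomorphism $\theta\colon A\to C_b(E_X)$ satisfies $j_X(a\cdot x)=\theta(a)j_X(x)$ for all $a\in A$ and $x\in X$.*

(v) *For some $1\leq p<\infty$, we have*
$$
w_p(x,a\cdot y)\leq w_p(x,y)\qquad(x,y\in X,\ a\in A,\ \Vert a\Vert\leq 1).
\tag{2.2}
$$

**Proof.** We begin with the routine implications. Since $C_b(E_X)$ is a unital commutative $C^*$-algebra, it is a $C(K)$, and so (iv) implies (i). If (i) holds, then
$$
\Bigl\Vert\sum_k a_k\cdot x_k\Bigr\Vert=\sup_{\omega\in K}\Bigl|\sum_k\theta(a_k)[\omega]\;i(x_k)[\omega]\Bigr|\leq\Bigl\Vert\sum_k a_k\otimes x_k\Bigr\Vert_\vee,
$$
because $a\mapsto\theta(a)[\omega]$ and $x\mapsto i(x)[\omega]$ are contractive functionals. This is (ii). Hölder's inequality in (2.1) gives $\Vert z\Vert_\vee\leq g_q(z)$, so (ii) implies (iii), for every $q$.

Suppose (iii) holds, let $p$ be conjugate to $q$, and let $\Vert a\Vert\leq 1$. For $\psi\in\mathcal B$ and $(s,t)$ in the unit ball of $\ell_q^2$,
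$$
|s\psi(x)+t\psi(a\cdot y)|\leq\Vert m(s1\otimes x+ta\otimes y)\Vert\leq g_q(s1\otimes x+ta\otimes y)\leq w_p(x,y).
$$
Taking the supremum over $(s,t)$ and $\psi$ gives (v).

It remains to deduce (iv) from (v). Fix $y\in X$ and $a\in A$ with $\Vert a\Vert\leq 1$, and consider the closed circled set
$$
C=\{\psi\in\mathcal B:\ |\psi(a\cdot y)|\leq|\psi(y)|\}.
$$
Given $x\in X$, choose $\psi_x\in\mathcal B$ at which the maximum defining $w_p(x,y)$ is attained. By (2.2),
$$
|\psi_x(x)|^p+|\psi_x(a\cdot y)|^p\ \leq\ w_p(x,y)^p\ =\ |\psi_x(x)|^p+|\psi_x(y)|^p.
$$
Cancelling the first term on each side, we obtain $\psi_x\in C$. Consequently
$$
\Vert x\Vert\ \leq\ w_p(x,y)\ \leq\ |\psi_x(x)|+|\psi_x(y)|\ \leq\ \sup_{\psi\in C}|\psi(x)|+\Vert y\Vert.
$$
The set $C$ does not depend on $x$. We may therefore replace $x$ by $nx$, divide by $n$, and let $n\to\infty$, which shows that $C$ is norming. By (M), it contains $E_X$. By homogeneity in $a$, we have proved that
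$$
|\phi(a\cdot y)|\leq\Vert a\Vert\,|\phi(y)|\qquad(\phi\in E_X,\ a\in A,\ y\in X).
\tag{2.3}
$$

In particular, the functional $y\mapsto\phi(a\cdot y)$ vanishes on the kernel of $\phi$. As $\phi\neq0$, there is a unique scalar $\theta(a)[\phi]$ such that
$$
\phi(a\cdot y)=\theta(a)[\phi]\,\phi(y)\qquad(y\in X),
\tag{2.4}
$$
and $|\theta(a)[\phi]|\leq\Vert a\Vert$ by (2.3). The open sets $\{\phi\in E_X:\phi(y)\neq0\}$ cover $E_X$, and on each of them $\theta(a)$ is the continuous function $\phi\mapsto\phi(a\cdot y)/\phi(y)$. Hence $\theta(a)\in C_b(E_X)$ and $\Vert\theta(a)\Vert\leq\Vert a\Vert$. Uniqueness in (2.4) shows that $\theta$ is linear and unital. It also shows that $\theta$ is multiplicative, since
$$
\phi(ab\cdot y)=\theta(a)[\phi]\,\phi(b\cdot y)=\theta(a)[\phi]\,\theta(b)[\phi]\,\phi(y).
$$
Finally, (2.4) is the identity required in (iv). $\quad\diamondsuit$

**Remark 2.3.** The corresponding statement for right modules is obtained by passing to the opposite algebra. We also obtain a measure-free proof of Tonge's theorem. Indeed, as observed in [BL1, Remark 2.5], condition (iv) for $X=A$ gives $\Vert a\Vert=\Vert\theta(a)j_A(1)\Vert\leq\Vert\theta(a)\Vert$, so that $\theta$ is isometric.

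**Remark 2.4.** Let $1\leq p<\infty$ and let $T\colon X\to X$ be a linear map on any Banach space. Suppose that $w_p(x,Ty)\leq w_p(x,y)$ for all $x,y\in X$. The above argument, with $Ty$ in place of $a\cdot y$, produces $f$ in the unit ball of $C_b(E_X)$ such that $j_X(Ty)=fj_X(y)$ for all $y$. In other words, $T$ is a contractive multiplier of $X$. For $p=2$, the assumption is the first matrix level of the condition of [BEZ, Theorem 1.1] for the minimal operator space $MIN(X)$.

Condition (v) also shortens the way to the commutative Christensen-Effros-Sinclair theorem [BL1, Corollary 2.10], since $g_2$ no longer has to be identified with a Haagerup tensor norm. By a function algebra we mean a closed unital subalgebra of some $C(K)$, with the inherited matrix norms. The matrix norms of $MIN(X)$ are $\Vert[x_{kl}]\Vert=\sup_{\psi\in\mathcal B}\Vert[\psi(x_{kl})]\Vert$. An operator bimodule is one for which $\Vert a\cdot x\cdot b\Vert\leq\Vert a\Vert\Vert x\Vert\Vert b\Vert$ holds for square matrices $a,x,b$ of every size.

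**Corollary 2.5** ([BL1]). *Let $X$ be a Banach bimodule over two function algebras $A\subset C(K_1)$ and $B\subset C(K_2)$. Then $MIN(X)$ is an operator $A$-$B$-bimodule if and only if there are a linear isometry $J$ of $X$ and isometric unital homomorphisms $\pi_1$ of $A$ and $\pi_2$ of $B$, all with values in one unital commutative $C^*$-algebra, such that $J(a\cdot x\cdot b)=\pi_1(a)J(x)\pi_2(b)$ identically.*

**Proof.** The condition is sufficient because isometries between minimal operator spaces are complete isometries.

Conversely, suppose that $MIN(X)$ is an operator bimodule. A $2\times2$ matrix whose first column is $(x,y)$, and whose second column is zero, has norm $w_2(x,y)$. Multiplying it on the left by $\operatorname{diag}(1,a)$ gives (2.2) with $p=2$. Rows give the same inequality for the right action. By Theorem 2.2 and Remark 2.3, there are contractive unital homomorphisms $\theta_1$ of $A$ and $\theta_2$ of $B$ into $C_b(E_X)$ with $j_X(a\cdot x\cdot b)=\theta_1(a)j_X(x)\theta_2(b)$.

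To make them isometric we add two summands, as in [BL1]. Fix $\omega_1\in K_1$ and $\omega_2\in K_2$, and define maps into $C(K_1)\oplus C_b(E_X)\oplus C(K_2)$ by
$$
J(x)=(0,\,j_X(x),\,0),\qquad
\pi_1(a)=(a,\,\theta_1(a),\,a(\omega_1)1),\qquad
\pi_2(b)=(b(\omega_2)1,\,\theta_2(b),\,b).
$$
These have the required properties. $\quad\diamondsuit$
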